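# The GJMS operators of special Einstein products from polar coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case and Malchiodi factored the GJMS operators of a special Einstein product into second- and fourth-order operators. We give a short, local proof of their theorem. The operator $P_{2k}$ is a polynomial in two shifted Laplacians, and this polynomial does not depend on the factors *or on their dimensions*. It can therefore be read off from the Euclidean operator $(-\Delta)^k$ in polar coordinates. As a complement, we reprove their maximum principle and find its sharp dimension range when the first factor has dimension $1$, $2$ or $3$.

## 1. Introduction

A *special Einstein product* is a Riemannian product $(M^\ell\times N^m,g\oplus h)$ with
$$\operatorname{Ric}_g=-(\ell-1)\lambda g,\qquad \operatorname{Ric}_h=(m-1)\lambda h,\qquad \lambda>0 .$$
Either factor may be a point. Put $d=\ell+m$ and $\Delta=\Delta_g+\Delta_h$, with the sign convention $-\Delta\ge0$. Let $P_{2k}$ be the GJMS operator of order $2k$ [GJMS].

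**Theorem 1** ([CM, Theorem 1.1]). *Let $k\geq1$, with $k\le d/2$ if $d$ is even. On a special Einstein product set*
$$
D_t=\Delta^2-\tfrac{(d-2)(d-2\ell)}2\lambda\Delta-2t^2\lambda(\Delta_g-\Delta_h)+\Big(\big(\tfrac{d-2}2\big)^2-t^2\Big)\Big(\big(\tfrac{d-2\ell}2\big)^2-t^2\Big)\lambda^2 .
$$
*Then, with the empty product equal to the identity,*
$$
P_{2k}=\begin{cases}D_1D_3\cdots D_{k-1},&k\text{ even},\\[3pt] \big(-\Delta+\frac{(d-2)(d-2\ell)}4\lambda\big)\,D_2D_4\cdots D_{k-1},&k\text{ odd}.\end{cases}
$$

### Previous work

The Einstein case is due to Gover [Go] and Fefferman–Graham [FG].

For a sphere times a hyperbolic space, Juhl [J, Theorems 7.2 and 10.2] obtained the factorization by transfer from a product of two spheres with an indefinite metric, where the operators are known from representation theory. Spectral formulas on the same model were derived by Ao et al. [A+] using the Helgason–Fourier transform, and by Hua, Li and Tao [HLT, Appendix A] using scattering theory.

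The simplest proof of the full theorem that I know is the one in [CM]. It has five stages:

1. Compute the ambient Laplacian on a family of extensions.
2. Expand its $k$-th power as a binomial sum with a free parameter.
3. Diagonalize $\Delta_h$, and tune the parameter to each eigenvalue so that the sum collapses.
4. Write the result as a quotient of Gamma functions of operator square roots, and apply Euler's reflection formula.
5. Expand this quotient and pair the factors.

### What is new

The new observation is that $P_{2k}$ is given by a polynomial that is **independent of both dimensions**. So the ambient recursion never has to be solved. We may take $\ell=1$ and $N$ a round sphere, where $P_{2k}$ is the Euclidean polyharmonic operator in polar coordinates.

This removes stages 2–4 and leaves only a difference of squares from stage 5. Stage 1 becomes the formula for the Laplacian of a power of the radius on a cone. The same formula evaluates the Euclidean example. The proof is local, whereas stage 3 uses compactness of $N$.

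Several ingredients are known. Gover and Leitner [GL] described the ambient metric as a product of cones. Formula (5) below is [CM, Lemma 2.2] in their cone coordinates, where it becomes immediate. Both facts are proved here. Transfer from a model with factors of the same dimensions appears in [J], and Graham [Gr] derived the factorization on the sphere from the Euclidean operator.

Section 2 contains the entire proof of Theorem 1. Section 3 is a complement on the maximum principle and is not needed for it.

## 2. Proof of Theorem 1

### The definition

We recall the definition from [GJMS, FG]. Let $\gamma$ be a metric in dimension $d$, and suppose that
$$\tilde g=2\rho\,d\tau^2+2\tau\,d\tau\,d\rho+\tau^2\gamma_\rho,\qquad \gamma_0=\gamma,$$
is Ricci-flat for $\tau>0$ and small $|\rho|$. Then $\tilde g$ is an ambient metric for $\gamma$, and
$$P^\gamma_{2k}u=(-\Delta_{\tilde g})^kU\big|_{\tau=1,\ \rho=0}. \tag{1}$$
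Here $U$ is any smooth function that is homogeneous of degree $k-d/2$ in $\tau$ and equals $u$ at $\tau=1$, $\rho=0$.

We use two basic properties. The first is conformal covariance:
$$P_{2k}^{r^{-2}\gamma}u=r^{k+d/2}P^\gamma_{2k}\big(r^{k-d/2}u\big)\quad\text{for every smooth function }r>0. \tag{2}$$
The second is that $P_{2k}^\gamma=(-\Delta_\gamma)^k$ when $\gamma$ is Ricci-flat. Indeed, one can then take $\gamma_\rho=\gamma$, and $\Delta_{\tilde g}(\tau^wu)=\tau^{w-2}\Delta_\gamma u$.

### Notation

By scaling, assume $\lambda=1$. Put
$$\alpha=\frac{\ell-1}2,\qquad\beta=\frac{m-1}2,\qquad A=\Delta_g+\alpha^2,\qquad B=-\Delta_h+\beta^2 .$$
The operators $A$ and $B$ commute. Since $\beta+\alpha=\frac{d-2}2$ and $\beta-\alpha=\frac{d-2\ell}2$, the factors in Theorem 1 are
$$-\Delta+\tfrac{(d-2)(d-2\ell)}4=B-A,\qquad D_t=(B-A-t^2)^2-4t^2A. \tag{3}$$

Consider a cone $\varepsilon\,dr^2+r^2\gamma$, with $\varepsilon=\pm1$, over a manifold of dimension $j$. Its Ricci tensor is $\operatorname{Ric}_\gamma-\varepsilon(j-1)\gamma$, and its Laplacian is $\varepsilon(\partial_r^2+\frac jr\partial_r)+r^{-2}\Delta_\gamma$. So if $\nu=\frac{j-1}2$, $a\in\mathbb R$, and $u$ is independent of $r$, then
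$$\Delta_{\rm cone}(r^{a-\nu}u)=r^{a-2-\nu}\big(\varepsilon(a^2-\nu^2)+\Delta_\gamma\big)u. \tag{4}$$

### Step 1: $P_{2k}=p_k(A,B)$ for a polynomial $p_k$ depending only on $k$

The metric
$$\tilde g=(-dx^2+x^2g)+(dy^2+y^2h),\qquad x,y>0,$$
is a product of two Ricci-flat cones. The substitution $x=\tau(1-\rho/2)$, $y=\tau(1+\rho/2)$ gives $dy^2-dx^2=2\rho\,d\tau^2+2\tau\,d\tau\,d\rho$. Hence $\tilde g$ is an ambient metric for $g\oplus h$, and the restriction in (1) is to $x=y=1$.

For $u\in C^\infty(M\times N)$ write $[a,b;u]=x^{a-\alpha}y^{b-\beta}u$. Applying (4) to each cone gives
$$-\Delta_{\tilde g}[a,b;u]=[a-2,\,b;\,(a^2-A)u]+[a,\,b-2;\,(B-b^2)u]. \tag{5}$$

The function $U=[k-1,0;u]$ extends $u$ and has degree $k-1-\alpha-\beta=k-d/2$. Thus $P_{2k}u$ is obtained by applying the rule (5) to $[k-1,0;u]$ a total of $k$ times, and then replacing each $[a,b;v]$ by $v$.

Written in terms of $A$ and $B$, this procedure involves neither $\ell$ nor $m$. It therefore produces one polynomial $p_k$ such that $P_{2k}=p_k(A,B)$ on every special Einstein product.

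### Step 2: one example determines $p_k$

Fix $n>2k$. In polar coordinates on $\mathbb R^n\setminus\{0\}$,
$$r^{-2}g_{\rm Eucl}=(d\log r)^2\oplus g_{S^{n-1}} .$$
This is a special Einstein product with $\ell=1$, $A=(r\partial_r)^2$ and $\beta=\frac{n-2}2$.

Let $u=r^a\varphi$, where $a\in\mathbb R$ and $\varphi\ne0$ is a spherical harmonic of degree $i$ on $S^{n-1}$. Then $Au=a^2u$ and $Bu=b^2u$, where $b=\beta+i$. By (4),
$$-\Delta_{\mathbb R^n}(r^{c-\beta}\varphi)=(b^2-c^2)\,r^{c-2-\beta}\varphi\qquad(c\in\mathbb R).$$
By (2), $P_{2k}u=r^{k+n/2}(-\Delta_{\mathbb R^n})^k(r^{a+k-1-\beta}\varphi)$. Therefore
$$p_k(a^2,b^2)=\prod_{t\in\{k-1,\,k-3,\,\dots,\,1-k\}}\big(b^2-(a+t)^2\big). \tag{6}$$

For $t>0$, the factors with indices $t$ and $-t$ multiply to
$$(b^2-a^2-t^2)^2-4t^2a^2 .$$
If $k$ is odd, one factor $b^2-a^2$ remains. So both sides of (6) are polynomials in $(a^2,b^2)$. They agree on a product of two infinite sets, and hence are the same polynomial. Substituting $(A,B)$ for $(a^2,b^2)$ and using (3) proves Theorem 1. $\qquad\blacksquare$

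**Remark.** The proof uses neither compactness, completeness, nor the signatures of $g$ and $h$. The restriction $k\le d/2$ serves only to make (1) independent of the choice of ambient metric. For the product of cones, the calculation holds for all $k$ and $d$. When both factors have constant curvature this ambient metric is flat, so the extension to all orders in [CM, Remark 2.1] is also covered.

## 3. Complement: the maximum principle

In this section $M\times N$ is closed and connected, $\lambda=1$, and $k\geq 1$. The *strong maximum principle* says that $P_{2k}u\ge0$ implies $u>0$ or $u\equiv0$.

**Theorem 2.** *The operator $P_{2k}$ satisfies the strong maximum principle and has a positive Green's function in each of the following cases.*

*(a) $d\ge D(k,\ell)$, for a suitable constant $D(k,\ell)$.*

*(b) $M$ is a circle or a hyperbolic manifold, and $d\ge2k+2\ell-1$.*

*For $\ell=1,2,3$, the least integer admissible in (a) is $D(k,\ell)=2k+2\ell-1$.*

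Part (a) is [CM, Theorem 1.2]. We follow the continuity method of Gursky–Malchiodi [GM] and [CM]. Working with a logarithm lets crude estimates replace the exact completion of squares, at the cost of a poor constant.

In the range of (b), [CM] prove positivity of the Green's function when $N$ also has constant curvature. Here $N$ is any admissible Einstein manifold. For $\ell\geq1$, they give the optimal $D(k,\ell)$ when $k\le2$, and the bounds $7\le D(3,1)\le48$. Theorem 2 gives $D(3,1)=7$.

### A reduction

Say that an operator $T$ has property $(*)$ if there is a constant $c>0$ such that
$$Tu\ge0\ \Longrightarrow\ (-\Delta+c)u\ge0 .$$
The conclusion implies $u\ge0$, so $(*)$ is preserved under composition.

It suffices to prove $(*)$ for $P_{2k}$. The strong maximum principle then follows from the one for $-\Delta+c$. In particular, the self-adjoint elliptic operator $P_{2k}$ is invertible, and the constant $q=P_{2k}1$ is positive. The Green's function of $-\Delta+c$ is bounded below by some $\delta>0$. So $P_{2k}u\ge0$ implies
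$$u\ge\delta\int(-\Delta+c)u=\delta c\int u=\frac{\delta c}{q}\int P_{2k}u .$$
Hence the Green's function of $P_{2k}$ is at least $\delta c/q$.

### Proof of (a)

The factor $B-A$ has $(*)$ for large $d$. By Theorem 1, it remains to treat $D_t$ for each fixed $t\in\{1,\dots,k-1\}$. By (3),
$$D_t=L^2-4t^2(\Delta_g+\alpha^2),\qquad L=-\Delta+\mu,\qquad \mu=\tfrac{(d-2)(d-2\ell)}4-t^2 .$$
Put $K=1+4t^2\sqrt\ell$. For all sufficiently large $d$,
$$d\ge\max(64,\,2\ell+2),\qquad D_t1>0,\qquad 2dK^2+2Kd^{3/2}\le\mu\le d^2/4. \tag{7}$$

Suppose $D_tu\ge0$, and let $\kappa_0=\max(0,-\min u)$. For $\kappa>\kappa_0$ set
$$v=u+\kappa,\qquad w=\log v,\qquad s=|\nabla w|^2,\qquad z=|\nabla^2w|,\qquad f=\frac{Lv}v=\mu-s-\Delta w .$$

We claim that $f>(s-\mu)/d$ everywhere, for every $\kappa>\kappa_0$. This holds for large $\kappa$, since $f\to\mu$ and $s\to0$ uniformly. If the claim fails, then by continuity there is a $\kappa>\kappa_0$ for which $f-(s-\mu)/d$ has minimum zero. We work at a minimum point.

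There $\Delta w=(1+\frac1d)(\mu-s)$. Since $|\Delta w|\le\sqrt d\,z$, we get
$$|s-\mu|\le\sqrt d\,z,\qquad f^2\le z^2/d. \tag{8}$$
Also $\nabla f=\nabla s/d$ and $\Delta f\ge\Delta s/d$. Bochner's formula and the bound $|\langle\nabla w,\nabla s\rangle|\le2zs$ give
$$
\begin{aligned}
\Delta s+2\langle\nabla w,\nabla s\rangle&=2z^2+2\operatorname{Ric}(\nabla w,\nabla w)-2\langle\nabla w,\nabla f\rangle\\
&\ge2z^2+2\operatorname{Ric}(\nabla w,\nabla w)-4zs/d .
\end{aligned}
$$
Write $\nabla^M$ for the gradient along $M$. Since $D_tv>0$ and $|\Delta_gw|\le\sqrt\ell\,z$,
$$
\begin{aligned}
0<\frac{D_tv}v&=f^2-\Delta f-2\langle\nabla w,\nabla f\rangle-4t^2\big(\Delta_gw+|\nabla^Mw|^2+\alpha^2\big)\\
&\le-\frac{z^2}d+\frac{4zs}{d^2}+4t^2\sqrt\ell\,z-\Big(\frac2d\operatorname{Ric}(\nabla w,\nabla w)+4t^2|\nabla^Mw|^2\Big).
\end{aligned}
$$
The last bracket is at least $s$, because $\frac{2(m-1)}d\ge1$ and $4t^2-\frac{2(\ell-1)}d\ge1$. By (7) and (8), $s\le d^2/4+\sqrt d\,z$, so $4zs/d^2\le z+z^2/(2d)$. Therefore
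$$s+\frac{z^2}{2d}<Kz .$$
This forces $z<2dK$ and $s<2dK^2$. Then (8) gives $\mu<2dK^2+2Kd^{3/2}$, contradicting (7). The claim follows.

In particular $f>-\mu$, that is, $(-\Delta+2\mu)v>0$. Letting $\kappa\downarrow\kappa_0$ gives
$$(-\Delta+2\mu)(u+\kappa_0)\ge0 .$$
If $\kappa_0>0$, then $u+\kappa_0$ has minimum zero, so it vanishes identically by Hopf's maximum principle. This would give $D_tu=-\kappa_0D_t1<0$. Hence $\kappa_0=0$, and $D_t$ has $(*)$. $\qquad\blacksquare$

### Proof of (b)

Lift to $H^\ell\times N$ and use half-space coordinates $g=r^{-2}(d\xi^2+dr^2)$, with $\xi\in\mathbb R^{\ell-1}$. The metric
$$r^2(g\oplus h)=d\xi^2+dr^2+r^2h$$
is Ricci-flat. Let $\Delta_0$ be its Laplacian and put $V=r\partial_r$. Then
$$-r^2\Delta_0=-r^2\Delta_\xi+B-(V+\beta)^2,\qquad \Delta_g=r^2\Delta_\xi+V^2-2\alpha V .$$
By (2), $P_{2k}=E_{1-k}\cdots E_{k-3}E_{k-1}$, where
$$E_t=r^{2-t+\alpha+\beta}\circ(-\Delta_0)\circ r^{t-\alpha-\beta}=-\Delta-2tV+c_t,\qquad c_t=\beta^2-(t-\alpha)^2 .$$
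The hypothesis on $d$ gives $\beta>\alpha+k-1$, so every $c_t$ is positive.

If $v$ is bounded and $E_tv\ge0$, then $v\ge0$. To see this, fix $o\in H^\ell$ and let $\psi=\log\cosh\operatorname{dist}_{H^\ell}(o,\cdot)$. This function is smooth, nonnegative and proper, with bounded gradient and Laplacian. Since $|V|=1$, we have $E_t(\psi+C)\ge0$ for a large constant $C$. For $\epsilon>0$, the function $v+\epsilon(\psi+C)$ attains its minimum, which cannot be negative because $c_t>0$. Now let $\epsilon\to0$.

Suppose $P_{2k}u\ge0$ on $M\times N$. All covariant derivatives of the lift of $u$ are bounded. The same is true of $V$, because it is invariant under translations in $\xi$ and dilations, which generate a transitive group of isometries of $H^\ell$. So every function $E_t\cdots E_{k-1}u$ is bounded.

Removing the factors one at a time from the left gives $E_{k-1}u\ge0$, that is,
$$(-\Delta+c_{k-1})u\ge2(k-1)Vu .$$
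This holds for every choice of half-space coordinates. At any given point, the geodesic symmetry of $H^\ell$ reverses $V$, so we can arrange that $Vu\ge0$ there. This proves $(*)$, and hence (b).

Finally, if $1\le\ell\le3$, then $M$ is a circle or is hyperbolic, so (b) applies. As observed in [CM], the range cannot be enlarged. If $d=2k+2\ell-2$, then $\beta=\alpha+k-1$, and (6) gives $P_{2k}1=p_k(\alpha^2,\beta^2)=0$. Thus $u=-1$ violates the strong maximum principle. $\qquad\blacksquare$

The optimal value of $D(k,\ell)$ for $k\geq3$ and $\ell\ge4$ is not determined here.
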